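\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin}}}
\newcommand{\Pfz}{\mathcal P_{\mathrm{fin},0}}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal decompositions and the density of atoms]
{On minimal decompositions of sumsets and \\ the density of atoms in power monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a numerical monoid. Bienvenu and Geroldinger proved that proper sumsets form an exponentially small proportion of the subsets of $\{0,\ldots,N\}$, and they derived the density of atoms in the power monoid and in the restricted power monoid of $S$. We give a short, self-contained proof of these results, with explicit constants in the count of sumsets. It rests on one inequality: if $A=B+C$ is a proper decomposition with $|B|+|C|$ minimal, then $5(|B|+|C|)\le 4|A|+8$.
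\end{abstract}

\maketitle

\section{Introduction}\label{1}

Which sets of integers can be written as sums of smaller sets? This old question of additive number theory is also a question of factorization theory. Indeed, the finite nonempty subsets of a numerical monoid $S$ form a monoid under set addition, the power monoid of $S$, and the question asks for its atoms. This point of view was developed by Fan and Tringali \cite{FT}, and we refer to \cite{Tr} for a survey.

Call $A=B+C$ a proper sumset if both summands have at least two elements. Wirsing \cite{Wi} showed that almost no infinite set of positive integers is of this form. The finite problem was raised by Kim and Roush \cite{KR} in terms of Boolean polynomials, and it was settled by Shitov \cite{Sh}. Bienvenu and Geroldinger strengthened Shitov's result by proving that only a proportion $\exp(-\Omega(N))$ of the subsets of $\{0,\ldots,N\}$ are proper sumsets. From this they obtained the density of atoms in power monoids of numerical monoids (\cite[Theorems 6.1 and 6.2]{BG}; for atoms of prescribed cardinality, see \cite{AGL}). Their proof separates three ranges for the sizes of the summands. Two of the ranges require a large deviation estimate for the number of occurrences of a pattern in a random set, which is obtained by colouring a dependency graph.

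This note takes a shorter route. A sumset usually has many decompositions, and we choose one with as few elements as possible. We show that the two summands then have, in total, at most $\frac45|A|+\frac85$ elements. Placed end to end, they form a subset $X$ of $\{0,\ldots,N\}$ from which $A$ can be read off, once the junction is known. Thus either $X$ or the complement of $A$ has at most $\frac49N+1$ elements, and sets of that size are exponentially rare. The only estimate we need follows in one line from the binomial theorem.

Section \ref{2} fixes the notation. Section \ref{3} contains the two theorems of Bienvenu and Geroldinger in explicit form (Theorems \ref{density} and \ref{count}), a comparison with earlier arguments (Remark \ref{compare}), and the proofs.

\section{Background on power monoids}\label{2}

We write $\N$ for the positive and $\N_0$ for the nonnegative integers. For $a,b\in\Z$, we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Inclusions need not be strict. For $B,C\subset\Z$ and $m\in\Z$, we put $B+C=\{b+c\colon b\in B,\ c\in C\}$ and $m+B=B+m=B+\{m\}$.

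\smallskip\noindent
{\bf Decompositions.} Let $A\subset\N_0$ be finite. A {\it proper decomposition} of $A$ is an equation $A=B+C$ with $B,C\subset\N_0$ and $|B|,|C|\ge2$. It is {\it minimal} if no proper decomposition of $A$ has a smaller value of $|B|+|C|$. For $N\in\N$, let $\Dec(N)$ be the family of all $A\subset[0,N]$ which have a proper decomposition, and hence a minimal one.

\smallskip\noindent
{\bf Atoms and numerical monoids.} All our monoids are commutative and additively written, and the identity is their only invertible element. An {\it atom} of such a monoid $H$ is a nonzero element that is not a sum of two nonzero elements, and $\mathcal A(H)$ is the set of atoms. A {\it numerical monoid} is a submonoid $S\subset\N_0$ with finite complement. The set $\mathcal A(S)$ is finite and generates $S$, and it has at least two elements unless $S=\N_0$.

\smallskip\noindent
{\bf Power monoids.} The {\it power monoid} $\Pf(S)$ consists of the finite nonempty subsets of $S$, and the {\it restricted power monoid} $\Pfz(S)$ consists of those that contain $0$. In both, the operation is set addition and the identity is $\{0\}$. If $H$ is one of these two monoids and $N\in\N$, we set
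\[
H_N=\{A\in H\colon\max A\le N\}\quad\text{and}\quad
\delta_N(H)=\frac{|\mathcal A(H)\cap H_N|}{|H_N|}\,.
\]

\section{On the number of sumsets and of atoms}\label{3}

Throughout this section, let
\[
\rho=\frac95\Big(\frac54\Big)^{4/9}=1.9876\ldots\,.
\]
We have $\rho<2$, because $\rho^9=9^9/(4^4\,5^5)<485<2^9$.

\begin{theorem}\label{density}
Let $S$ be a numerical monoid.
\begin{enumerate}
\item We have $\delta_N\big(\Pfz(S)\big)=1-O_S\big(N(\rho/2)^N\big)$.
\item There is a rational number $\delta\in[1/2,1)$ such that
\[
\delta_N\big(\Pf(S)\big)=\delta+O_S\big(N(\rho/2)^N\big)\,.
\]
Moreover, $\delta=1/2$ holds precisely for $S=\N_0$.
\end{enumerate}
\end{theorem}

Letting $N$ tend to infinity gives \cite[Theorem 6.1]{BG}. As in that paper, the result is a consequence of a count of sumsets. The following statement is \cite[Theorem 6.2]{BG} with explicit constants.

\begin{theorem}\label{count}
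For every $N\in\N$, we have
\[
|\Dec(N)|\le\tfrac94\,N\rho^N\,.
\]
In particular, a uniformly random subset of $[0,N]$ lies in $\Dec(N)$ with probability $\exp(-\Omega(N))$.
\end{theorem}

\begin{remark}\label{compare}
The earlier argument closest to ours is that of Shitov \cite{Sh}, for which we rely on the account and generalization in \cite[Section 2]{BDF}. The ideas of concatenating the two summands and of comparing $|A|$ with $|B|+|C|$ are found there. In that argument, Hoeffding's inequality shows that both quantities are usually close to $N/2$, and a separate lemma counts the pairs $(B,C)$ for which $|B+C|$ exceeds $|B|+|C|$ only slightly. The new point here is Lemma \ref{key}: such pairs do not occur among minimal decompositions of large sets, so they need not be counted at all.

Alon, Granville, and Ubis \cite{AGU} count sumsets modulo a prime $p$. Reduction modulo a prime slightly larger than $N$ makes their estimates another, considerably longer, route to an exponential saving. We aim only at a simple proof, and we claim no record for the base $\rho$.
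\end{remark}

We start from the construction behind the classical inequality $|B+C|\ge|B|+|C|-1$. For finite nonempty sets $B,C\subset\N_0$, let
\[
X(B,C)=(B+\min C)\cup(\max B+C)\ \subset\ B+C\,.
\]
The number $\max B+\min C$ is the largest element of the first part and the smallest element of the second part, whence $|X(B,C)|=|B|+|C|-1$.

\begin{lemma}\label{key}
If $A=B+C$ is a minimal proper decomposition, then
\[
5(|B|+|C|)\le4|A|+8\,.
\]
\end{lemma}

\begin{proof}
By symmetry, we may suppose that $|B|\le|C|$. Put $X=X(B,C)$ and $Y=X(C,B)$.

Let $t\in C\setminus\{\min C,\max C\}$. By minimality, some $a_t\in A$ does not lie in $B+(C\setminus\{t\})$. Thus every representation $a_t=b+c$ with $b\in B$ and $c\in C$ has $c=t$. In particular, the $|C|-2$ elements $a_t$ are distinct. If $a_t\in X$, then $a_t=\max B+t$, because $t\ne\min C$. If $a_t\in Y$, then $a_t=\min B+t$, because $t\ne\max C$. Since $\min B\ne\max B$, no $a_t$ lies in $X\cap Y$. Therefore
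\[
|A|\ge|X\cap Y|+|C|-2\,.
\]
Adding the inequality $|A|\ge|X\cup Y|$, we obtain
\[
2|A|\ge|X|+|Y|+|C|-2=2|B|+3|C|-4\ge\tfrac52(|B|+|C|)-4\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Call a subset of $[0,N]$ {\it small} if it has at most $k=(4N+7)/9$ elements. The number $K$ of small sets satisfies
\[
K\le\sum_{E\subset[0,N]}\Big(\frac45\Big)^{|E|-k}
=\Big(\frac54\Big)^{k}\Big(\frac95\Big)^{N+1}\le\frac94\,\rho^N\,.
\]

Let $A\in\Dec(N)$, choose a minimal proper decomposition $A=B+C$, and put $X=X(B,C)$ and $m=\max B+\min C\in[1,N-1]$. The pair $(X,m)$ determines $A$, because
\[
\big(X\cap[0,m]\big)+\big(X\cap[m,N]\big)=(B+\min C)+(\max B+C)=A+m\,.
\]
Lemma \ref{key} says that $5|X|\le4|A|+3$, that is,
\[
5|X|+4\,\big|[0,N]\setminus A\big|\le4N+7=9k\,.
\]
Hence $X$ is small or $[0,N]\setminus A$ is small. The former happens for at most $(N-1)K$ sets $A$, and the latter for at most $K$ sets $A$. Thus $|\Dec(N)|\le NK$.
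\end{proof}

It remains to pass from sumsets to atoms. This step follows \cite{BG}, and we include it to keep the note self-contained.

\begin{proof}[Proof of Theorem \ref{density}]
Put $s_N=|S\cap[0,N]|$. Since $s_N\ge N+1-|\N_0\setminus S|$, we have $2^{s_N}\gg_S2^N$.

1. Let $H=\Pfz(S)$. The only singleton in $H$ is $\{0\}$, so every other non-atom in $H_N$ lies in $\Dec(N)$. Since $|H_N|=2^{s_N-1}$, the claim follows from Theorem \ref{count}.

2. Let $H=\Pf(S)$. Call a possibly empty set $A\subset S$ {\it shifted} if $A\subset u+S$ for some $u\in\mathcal A(S)$. Since $\mathcal A(S)$ generates $S$, it is equivalent to require that $A\subset v+S$ for some $v\in S\setminus\{0\}$.

Let $A\in H_N\setminus\Dec(N)$ with $|A|\ge2$. Then $A$ is a non-atom if and only if $A=\{v\}+B$ with $v\in S\setminus\{0\}$ and $B\in H$, that is, if and only if $A$ is shifted. By Theorem \ref{count}, the number of atoms in $H_N$ therefore differs by $O(N\rho^N)$ from the number of subsets of $S\cap[0,N]$ that are not shifted.

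Choose an integer $d\ge\max\mathcal A(S)$ such that each of the finitely many sets $u+S$, with $u\in\mathcal A(S)$, contains all integers greater than $d$. Put $T=S\cap[0,d]$, and let $\delta$ be the proportion of subsets of $T$ that are not shifted, which is a rational number. A set $A\subset S$ is shifted if and only if $A\cap T$ is shifted. Thus, for $N\ge d$,
\[
|\mathcal A(H)\cap H_N|=\delta\,2^{s_N}+O(N\rho^N)\,,
\]
and division by $|H_N|=2^{s_N}-1$ gives the asymptotic formula.

The empty set is shifted and no set containing $0$ is shifted, whence $1/2\le\delta<1$. If $S=\N_0$, then every set not containing $0$ is shifted, and so $\delta=1/2$. If $S\ne\N_0$, then $S$ has at least two atoms, while for $u\in\mathcal A(S)$ the only atom in $u+S$ is $u$. Hence $\mathcal A(S)$ is a subset of $T$ that does not contain $0$ and is not shifted, and so $\delta>1/2$.
\end{proof}

\end{document}
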